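\documentclass[11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\Eb{\overline{\mathbb{E}}}
\def\be{{\boldsymbol\epsilon}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\half{{\textstyle\frac12}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{20 Questions with Unknown Noise: Optimal Bisection in Any Dimension and the Price of Ignorance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the localization of a target $X^*\in[0,1]^d$ by $M$ noisy players whose error probabilities are unknown to the controller. Performance is measured by the exponential decay rate of $\EE\|X^*-\hat X\|^\alpha$ in the number of questions. This rate cannot exceed the sum of the players' Gallager functions at $\alpha/d$, and we ask when a single policy meets this bound for all error probabilities at once. First, we construct a $d$-dimensional bisection policy that asks only half-space questions, with normals fixed in advance. It meets the bound for every $\alpha\le d$ when the error probabilities are known, and also when they are equal but unknown. Second, we construct a joint policy that meets the bound for arbitrary unknown error probabilities when $\alpha\le d/2$. Third, we prove that no such policy exists for equal error probabilities when $\alpha>d$, or for two or more unrelated players when $\alpha/d>(\sqrt5-1)/2$. For the mean-square error (MSE) this settles the question in every dimension. One unknown player can be used at the bound if and only if $d\ge2$, and several unknown players if and only if $d\ge4$. In the plane and in space, therefore, ignorance of the noise is free with one player and exponentially costly with two.
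\end{abstract}

\section{Introduction}\label{sec:intro}
How fast can a target be localized by questioning players of unknown reliability? Is anything lost against a controller that has been told how often each player errs? Tsiligkaridis, Sadler and Hero \cite{TSH} posed the problem as a collaborative 20 questions game over binary symmetric channels (BSC), and studied it under the entropy criterion of Jedynak et al.\ \cite{JFS}. For the MSE they obtained exponential upper and lower bounds that do not match. Their upper bound needs a scalar target and known error probabilities. They left open its extension to $d>1$ and the use of simple questions such as half-planes, and they gave no upper bound for unknown error probabilities. This paper addresses all three problems.

It may seem that the controller could spend $o(n)$ of its $n$ rounds on calibration and then proceed as if the noise were known. This argument fails. Such a calibration is misleading with probability $e^{-o(n)}$, which is far larger than the risk one hopes to achieve. We show that in some dimensions no other method succeeds either.

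Probabilistic bisection goes back to Horstein \cite{Horstein}. Burnashev and Zigangirov \cite{BZ} analyzed a discretized version, on which the MSE bounds of \cite{CN,TSH} rest, and Waeber et al.\ \cite{WFH} proved geometric convergence of the continuous version. Nowak \cite{Nowak} treated noisy search over finite hypothesis classes, including half-spaces. Later work considered non-adaptive questions \cite{Chung} and the resolution reachable with a given failure probability \cite{ZH}. Gallager's function \cite{Gallager} appears in converse bounds for guessing \cite{AM}, for parameter modulation \cite{Merhav} and for streaming with feedback \cite{Sahai}. In the last setting Sahai attained the bound for erasure channels and for symmetric channels with positive zero-error capacity. Recent work on fixed-length feedback reliability \cite{Recent} concerns block error over a given channel.

For unknown channels, the random coding exponent at a prescribed rate is universally attainable \cite{CK}. With feedback, Shayevitz and Feder \cite{SF} attained the empirical capacity by a universal Horstein scheme. Tchamkerten and Telatar \cite{TT} attained Burnashev's exponent over an unknown BSC with variable-length codes, and showed that this is impossible for some other families. These results do not determine a moment of the estimation error after a fixed number of questions, which requires all resolutions to be protected at once. Our comparison with an informed controller follows the competitive viewpoint of Feder and Merhav \cite{FM}.

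\subsection{Contributions}
The benchmark is the exponent $E(\be)$ defined in (\ref{eq:E}), which no policy can exceed. We attain it in $d$ dimensions by half-space questions, without knowing the noise if it is common to the players. We attain it for unrelated unknown players by a joint policy. We also prove two impossibility results, which locate the limits of both constructions for the MSE. The table shows when one policy attains the benchmark for the MSE at every admissible $\be$.
\begin{center}
\begin{tabular}{l|ccc}
Error probabilities & $d=1$ & $d=2,3$ & $d\ge4$\\ \hline
known & not decided here & yes & yes\\
equal and unknown (including $M=1$) & no & yes & yes\\
unrelated and unknown, $M\ge2$ & no & no & yes
\end{tabular}
\end{center}

The constructions use several known tools: the tilted likelihoods of \cite{Zig,BZ}, balancing by an exponential potential \cite{Spencer}, and a decomposition into well-separated pairs in the spirit of \cite{CKo}. The main new ingredient is a potential that compares two locations under two different noise hypotheses.

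\subsection{Outline}
Section \ref{sec:model} sets up the game and the benchmark. Section \ref{sec:bisect} presents the bisection policy. Section \ref{sec:unknown} presents the joint policy and the impossibility theorem, and Section \ref{sec:concl} concludes. All proofs are in the appendices.

\section{Noisy 20 Questions under a Moment Criterion}\label{sec:model}

\subsection{Definitions \& Assumptions}
Logarithms are natural. The parameters $d$, $M$ and $\alpha>0$ are fixed, $n$ is large, and
\[
\rho=\alpha/d,\qquad \lambda=1/(1+\rho).
\]
The game has $n$ cycles, and each player is asked one question per cycle. A question is a Borel set. Its true answer $\sigma(x)$ at location $x$ is $+1$ if $x$ lies in the set and $-1$ otherwise.

\begin{assumption} (Uniform Prior)
The target $X^*$ is uniform on $[0,1]^d$.
\end{assumption}

\begin{assumption} (Independent Errors)
Player $m$ responds $Y=-\sigma(X^*)$ with probability $\epsilon_m\in[0,1]$, and $Y=\sigma(X^*)$ otherwise. Errors are independent of each other, of the target and of any randomness used by the controller.
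\end{assumption}

In a \emph{sequential} policy a question may depend on all earlier responses. In a \emph{joint} policy it may depend only on earlier cycles. A policy ends with an estimate $\hat X$, and its risk at $\be=(\epsilon_1,\dots,\epsilon_M)$ is
\[
R_n(\be)=\EE_\be\|X^*-\hat X\|^\alpha .
\]

Let $D(\cdot\|\cdot)$ be the binary divergence and $I(\tau)=D(\tau\|\half)$. Write $v=1-2\epsilon$, and let $S$ be a fair sign. Gallager's function and our benchmark are
\begin{equation}\label{eq:E}
E_0(r,\epsilon)=-(1+r)\ln\EE(1+vS)^{1/(1+r)},\qquad
E(\be)=\sum_{m=1}^M E_0(\rho,\epsilon_m).
\end{equation}
The \emph{$r$-tilt} of $\epsilon$ is the number $\tau$ with $\tau/(1-\tau)=(\epsilon/(1-\epsilon))^{1/(1+r)}$.

\begin{lemma}\label{lem:E0}
\begin{enumerate}
\item[(a)] $E_0(r,\epsilon)=\min_\tau\{D(\tau\|\epsilon)+rI(\tau)\}$, and the $r$-tilt attains the minimum. Hence $E_0$ is nondecreasing and concave in $r$, and $0\le E_0\le r\ln2$.
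\item[(b)] If $\rho\le1$, then $2E_0(\rho,\epsilon)\le D(\half\|\epsilon)=-\half\ln(1-v^2)$.
\item[(c)] If $\rho\le\half$, then $2E_0(\rho,\epsilon)\le E_0(1/\rho,\epsilon)$.
\item[(d)] As $v\to0$, $E_0(r,\epsilon)\sim\frac{r}{1+r}\cdot\frac{v^2}{2}$ and $D(\half\|\epsilon)\sim\frac{v^2}{2}$.
\end{enumerate}
\end{lemma}

Let $v_m=1-2\epsilon_m$ and $w_m=1-2\tau_m$, where $\tau_m$ is the $\rho$-tilt of $\epsilon_m$. For either sign $S$,
\begin{equation}\label{eq:tilt}
(1+w_mS)^{1+\rho}=e^{E_0(\rho,\epsilon_m)}(1+v_mS).
\end{equation}
The \emph{tilted likelihood} $\Lambda_\be(x)$ is the product of the factors $1+w_m\sigma(x)Y$ over all questions asked so far, where $m$ is the player who responded. Let $\Eb$ denote expectation when every response is an independent fair sign. Then $\Eb\Lambda_\be(x)=1$, and at the end of the game (\ref{eq:tilt}) gives
\begin{equation}\label{eq:risk}
e^{nE(\be)}R_n(\be)=\Eb\int\Lambda_\be(x)^{1+\rho}\,\|x-\hat X\|^\alpha\,dx .
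\end{equation}

\subsection{Lower Bound on the Risk}
The following bound is a standard H\"older argument of the kind used in \cite{AM}. It holds even if the controller knows $\be$.

\begin{theorem} (Lower Bound)\label{thm:lb}
There is $c>0$ such that every sequential policy satisfies $R_n(\be)\ge c\,n^{-\rho}e^{-nE(\be)}$ for all $\be$ and all large $n$.
\end{theorem}

We say that a policy \emph{attains the bound at $\be$} if
\begin{equation}\label{eq:attain}
R_n(\be)\le\exp\big(-nE(\be)+O(n^{2/3}\ln^2n)\big),
\end{equation}
with a constant that does not depend on $\be$.

\section{Bisection in $d$ Dimensions: Known or Common Error Probability}\label{sec:bisect}
Both of our policies use the same cells and the same potential, which we describe first. Here $\rho\le1$.

\subsection{Directions and Cells}
A \emph{step} is one question for the bisection policy and one cycle for the joint policy. Let $T\le nM$ be the number of steps. Fix unit vectors $u_1,\dots,u_T$ such that, for some $\kappa\le n^{O(1)}$,
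\begin{equation}\label{eq:generic}
\max_{t\in J}|\langle u_t,z\rangle|\ge\|z\|/\kappa
\quad\text{for all $z\in\RR^d$ and all sets $J$ of $d$ steps.}
\end{equation}
For example, take $u_t$ proportional to $(1,t/T,\dots,(t/T)^{d-1})$. Any $d$ of these vectors have Vandermonde determinant at least $T^{-d(d-1)/2}$, which gives (\ref{eq:generic}).

At step $t$ the controller names at most $n^{O(1)}$ hyperplanes normal to $u_t$. Inside each current cell, the true answers to its questions may change only across these hyperplanes.

Steps are grouped into \emph{epochs} of $\ell=\lceil n^{2/3}\rceil$ steps, and the cells are renewed at the start of each epoch. Let $\cV$ be the set of intersection points of $d$ hyperplanes named in $d$ different earlier steps. Put $\delta_0=4^{-nM/\alpha}$. The \emph{cells} are the maximal dyadic cubes $C\subseteq[0,1]^d$ with
\begin{equation}\label{eq:cell}
\diam C\le\max\{\delta_0,\ \dist(C,\cV)/(8\kappa)\},
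\end{equation}
where the distance to the empty set is infinite. We ignore cell boundaries, which are null sets. Two cells are \emph{separated} if
\[
\dist(C,C')>2\kappa\max\{\diam C,\diam C'\}.
\]
We write $\Delta(C,C')=\diam(C\cup C')$.

\subsection{The Potential}
The controller keeps a finite set $\cE$ of candidate vectors with coordinates in the grid $\{j/(2n):1\le j<2n\}$. For $\be\in[0,1]^M$, let $[\be]$ be the grid vector obtained by rounding each coordinate toward $\half$. For a cell $C$ and a candidate $\be$, define
\[
U_\be(C)=\int_C\Lambda_\be,\qquad W_\be(C)=\int_C\Lambda_\be^{1+\rho}.
\]
For two candidates let $s=s(\be,\be')\in[0,1]$ solve
\begin{equation}\label{eq:s}
sE(\be)=(1-s)E(\be'),
\end{equation}
with $s=\half$ if both exponents vanish. Put $H=(16\kappa\sqrt d)^\alpha(2n)^{M(d+\ell)}$. The potential is built from three kinds of \emph{terms}:
\begin{itemize}
\item the constant $1$;
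\item a \emph{single term} $U_\be(C)^{1+\rho}$ for each cell $C$ and each candidate $\be$;
\item a \emph{pair term}
\[
H^{-1}\,2^{-\nu}\,\Delta(C,C')^\alpha\,W_\be(C)^s\,W_{\be'}(C')^{1-s}
\]
for all separated cells $C,C'$ and all candidates $\be,\be'$. Here $\nu$ counts the steps $t$ so far in the epoch at which the projections of $C$ and $C'$ on $u_t$ overlap.
\end{itemize}
With $\eta=n^{-1/3}$, the potential is the soft maximum
\[
\Psi=\Big(\sum(\text{term})^\eta\Big)^{1/\eta}.
\]
At the end of the game the controller picks a pair $(\hat C,\hat\be)$ that maximizes $W_\be(C)$ over cells and candidates. Its estimate $\hat X$ is the center of $\hat C$.

Single terms control errors on the scale of one cell, and pair terms control confusion between distant cells. The next lemma shows that together they control every confusion.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item[(a)] Each partition into cells refines the previous one and has $n^{O(1)}$ cells.
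\item[(b)] At all times, for all cells $C,C'$ (equal or not) and all candidates $\be,\be'$,
\[
\Delta(C,C')^\alpha\,W_\be(C)^s\,W_{\be'}(C')^{1-s}\le2^dH\Psi .
\]
\end{enumerate}
\end{lemma}

It is therefore enough to keep $\Psi$ nearly constant. Let $L=(M+1)\ln n$.

\begin{lemma}\label{lem:reduce}
Suppose that at every step
\begin{equation}\label{eq:step}
\Eb[\Psi_{\rm after}\mid\text{past}]\le e^{\eta L^2}\,\Psi_{\rm before}.
\end{equation}
Then the policy attains the bound at every $\be$ with $[\be]\in\cE$.
\end{lemma}

\subsection{Sequential Query Design}
At step $t$ the \emph{bisection policy} asks the next player
\[
\text{``Is $\langle u_t,X^*\rangle\le z$?''}
\]
The threshold $z$ is chosen so that the two possible responses lead to the same value of $\Psi$. Such a threshold exists. Both values are continuous in $z$, and they are interchanged when $z$ moves from $-\sqrt d$ to $\sqrt d$.

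\begin{theorem} (Optimal Bisection in Any Dimension)\label{thm:bisect}
Let $\alpha\le d$.
\begin{enumerate}
\item[(a)] Given $\be$, the bisection policy with $\cE=\{[\be]\}$ attains the bound at $\be$.
\item[(b)] Let $\cE$ consist of all grid vectors with equal coordinates. Then the bisection policy attains the bound at every $\be=(\epsilon,\dots,\epsilon)$, $\epsilon\in[0,1]$.
\end{enumerate}
\end{theorem}

Thus half-spaces with preassigned normals are as good as arbitrary sets, and a single player's error probability need not be known. For one player with $\epsilon=0.1$ and a target in the plane, the optimal MSE exponent is $E_0(1,0.1)=-\ln0.8\approx0.223$. The entropy argument of \cite{TSH} shows only that it is at most the capacity, $0.368$.

\subsubsection{Bisection: Intuition}
Since both responses give the same potential, we may evaluate it as if the response were a fair coin. On average, $\ln W_\be(C)$ then rises by at most $E_0$ if the hyperplane cuts $C$, and falls by at least $E_0$ if it does not. A generic hyperplane cuts at most one of two separated cells. The exponent $s$ in (\ref{eq:s}) makes the rise on one side of a pair cancel against the fall on the other, although the two sides assume different noise levels.

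\section{Noisy 20 Questions with Collaborative Players: Unrelated Unknown Error Probabilities}\label{sec:unknown}
With unrelated players the cancellation can fail. One location may explain the responses by trusting player 1, and another by trusting player 2. If each player's question cuts the cell that trusts that player, neither location is tested. The next policy avoids this by cutting at most one cell per cycle.

\subsection{Joint Query Design}
Let $\cE$ contain all grid vectors. A joint question assigns to each location a \emph{pattern} in $\{\pm1\}^M$, which lists the true answers for the $M$ players. In cycle $t$ the \emph{joint policy} proceeds as follows.
\begin{enumerate}
\item Give each term the weight $(\text{term}/\Psi)^\eta$. These weights sum to one. A single term places its weight on its cell. A pair term places the fraction $s$ of its weight on $C$ and the fraction $1-s$ on $C'$. The total weight placed on a cell is its \emph{mass}.
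\item If a cell has mass greater than $\lambda$, call it \emph{heavy}. There is at most one such cell. Divide it by hyperplanes normal to $u_t$ into $2^M$ parts that have equal shares of $U_\be$ and of $W_\be$ for every $\be\in\cE$. Give each part a different pattern.
\item Give each other cell one pattern, choosing these patterns to minimize $\Eb[\Psi_{\rm after}\mid\text{past}]$.
\end{enumerate}
The division in the second step exists by the Hobby--Rice theorem \cite{HR}: for any $k$ integrable functions on an interval, some $\pm1$-valued function with at most $k$ sign changes is orthogonal to all of them. Apply it to the projections of the $2|\cE|$ measures on $u_t$, and halve repeatedly. At most $2^{M+1}|\cE|$ hyperplanes are used.

\begin{theorem} (Universal Collaboration)\label{thm:joint}
Let $\alpha\le d/2$. For every $M$, the joint policy attains the bound at every $\be\in[0,1]^M$.
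\end{theorem}

In this range, a joint controller that knows nothing about its players has the same exponent as the best sequential controller that knows everything about them. The value of an additional player is exactly $E_0(\rho,\epsilon_m)$.

\subsection{The Price of Ignorance}
Some restriction on $\alpha$ is needed in both Theorem \ref{thm:bisect}(b) and Theorem \ref{thm:joint}. The obstruction appears with only three candidates, and it applies to arbitrary questions.

\begin{theorem} (Impossibility)\label{thm:imp}
Assume one of the following:
\begin{enumerate}
\item[(i)] $\alpha>d$;
\item[(ii)] $M\ge2$ and $\alpha/d>(\sqrt5-1)/2$.
\end{enumerate}
Then there are $\gamma>0$ and three vectors in $(0,\half)^M$ such that, for all large $n$, every sequential policy has
\[
R_n(\be)\ge e^{-n(E(\be)-\gamma)}
\]
for at least one of the three. Under (i), each of the vectors can be taken with equal coordinates.
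\end{theorem}

\subsubsection{Impossibility: Intuition}
A policy that is optimal for a fairly reliable player must refine its estimate at nearly full speed while that player looks reliable. It then has few questions to spare for a distant location supported by a much weaker player. If the first player starts to look useless at the right moment, the controller must choose between the two locations without enough evidence against either.

\subsection{Discussion}
Since $\half<(\sqrt5-1)/2<\frac23$, Theorems \ref{thm:bisect}--\ref{thm:imp} give the following.

\begin{corollary} (Sharp Transitions)
For a common unknown error probability, one policy attains the bound at all values if and only if $\alpha\le d$. For $M\ge2$ unrelated unknown error probabilities, one policy attains the bound at all $\be$ for the MSE if and only if $d\ge4$, and for the mean absolute error if and only if $d\ge2$.
\end{corollary}

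For the MSE in $d=2,3$, Theorem \ref{thm:bisect}(a) attains the bound at each known $\be$. The loss in Theorem \ref{thm:imp} is therefore caused by ignorance alone.

Our policies also need no knowledge of the moment by which they are judged, as long as it is small enough.

\begin{corollary} (One Policy for All Moments)\label{cor:all}
Take the joint policy designed for $\alpha=d/2$, or take $M=1$ and the policy of Theorem \ref{thm:bisect}(b) designed for $\alpha=d$. Condition on player $m$ erring exactly $k_m$ times, for each $m$. Then for all $k=(k_1,\dots,k_M)$ and $0<\beta\le\alpha$,
\[
\EE\big[\|X^*-\hat X\|^\beta\,\big|\,k\big]\le\exp\Big(-\frac{\beta n}{d}\sum_m I(k_m/n)+O(n^{2/3}\ln^2n)\Big).
\]
The same policy thus attains the bound for every moment $\beta\le\alpha$ and every $\be$. For $\beta>\alpha$ its exponent is at least $\alpha/\beta$ times the benchmark.
\end{corollary}

In particular, ignorance costs at most one quarter of the MSE exponent in $d=3$, and at most one half in $d=2$, however many players there are.

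\section{Conclusion}\label{sec:concl}
We determined in which dimensions the Gallager bound on the MSE can be met without knowledge of the players' error probabilities. One unknown player can be used at the bound in every dimension $d\ge2$, by half-space bisection. Several unknown players can be used at the bound exactly when $d\ge4$. Three questions are not settled here: 1) the range $\half<\alpha/d\le(\sqrt5-1)/2$ for unrelated players, where we conjecture that the upper endpoint is the true threshold; 2) the exact set of exponents achievable above the thresholds; 3) the optimal exponent for known error probabilities when $\alpha>d$.

\appendices

\section{Proof of Lemma \ref{lem:E0}}
\begin{IEEEproof}
(a) If $\tau_r$ is the $r$-tilt of $\epsilon$, direct calculation gives
\[
D(\tau\|\epsilon)+rI(\tau)=E_0(r,\epsilon)+(1+r)D(\tau\|\tau_r).
\]
The bound $E_0\le r\ln2$ follows by taking $\tau=\epsilon$.

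(b) With $Z=\sqrt{1-v^2}$ we have $E_0(\rho,\epsilon)\le E_0(1,\epsilon)=-\ln\frac{1+Z}{2}\le-\half\ln Z$.

(c), (d) For $0<a<1$, the binomial series gives
\[
g(a):=\EE(1+vS)^a=1-\sum_{k\ge1}a(1-a)(2-a)\cdots(2k-1-a)\frac{v^{2k}}{(2k)!}.
\]
The first term gives (d). Termwise comparison shows that $g(a)\le g(1-a)$ for $a\le\half$. Since $1-\lambda=\rho\lambda\le\half$,
\[
E_0(1/\rho,\epsilon)=-\frac{\ln g(1-\lambda)}{\rho\lambda}\ge-\frac{\ln g(\lambda)}{\rho\lambda}=\frac{E_0(\rho,\epsilon)}{\rho},
\]
which gives (c).
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:lb}}
\begin{IEEEproof}
Let $\delta=4^{-nM}$ and $f(x)=\|x-\hat X\|^d+\delta$. Let $V_d$ be the volume of the unit ball. By rearrangement,
\[
\int_{[0,1]^d}f^{-1}\le\int_0^1(u/V_d+\delta)^{-1}du\le c_1n .
\]
H\"older's inequality gives $(\int\Lambda_\be)^{1+\rho}\le(c_1n)^\rho\int\Lambda_\be^{1+\rho}f^\rho$. By Jensen's inequality, $\Eb(\int\Lambda_\be)^{1+\rho}\ge1$. Hence, as in (\ref{eq:risk}),
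\[
(c_1n)^{-\rho}\le e^{nE(\be)}\,\EE_\be f(X^*)^\rho\le2^\rho e^{nE(\be)}\big(R_n(\be)+\delta^\rho\big).
\]
By Lemma \ref{lem:E0}(a), $e^{nE(\be)}\delta^\rho\le2^{-nM\rho}$, which is negligible.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:geom}}
\begin{IEEEproof}
(a) Condition (\ref{eq:cell}) passes to subcubes and becomes stricter as $\cV$ grows. The partitions are therefore nested. The dyadic parent $P$ of a cell satisfies $\diam P>\delta_0$ and $\dist(P,\cV)<8\kappa\diam P$. There are $O(n)$ scales above $\delta_0$. At each scale there are $O(\kappa^d)$ such cubes per point of $\cV$, and $|\cV|\le n^{O(1)}$.

(b) We first record that on the grid, by (\ref{eq:tilt}), each question multiplies $\Lambda_\be(x)^{1+\rho}$ by a factor in $[1/n,4]$. The factors at two locations have ratio at most $2n$.

\underline{Separated cells.} Fix $x\in C$ and $x'\in C'$. If the projections on $u_t$ overlap, then
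\[
|\langle u_t,x-x'\rangle|\le\diam C+\diam C'<\|x-x'\|/\kappa .
\]
By (\ref{eq:generic}) this holds for at most $d-1$ steps. So $\nu\le d-1$, and the claim follows because the pair term is at most $\Psi$.

\underline{One cell.} We show that
\begin{equation}\label{eq:one}
(\diam C)^\alpha W_\be(C)\le d^{\alpha/2}(2n)^{M(d+\ell)}\,\Psi .
\end{equation}
If $\diam C\le\delta_0$, the left side is at most $\delta_0^\alpha4^{nM}=1\le\Psi$. Otherwise $\dist(C,\cV)\ge8\kappa\diam C$.

Suppose $C$ met hyperplanes from $d$ different steps before this epoch, with common point $y\in\cV$. For $x\in C$, each of the $d$ normals would satisfy $|\langle u_t,x-y\rangle|\le\diam C$. Then (\ref{eq:generic}) would give $\|x-y\|\le\kappa\diam C$, a contradiction.

So the true answers have been constant on $C$ in all but at most $d-1+\ell$ steps. Hence
\[
\sup_C\Lambda_\be^{1+\rho}\le(2n)^{M(d+\ell)}\inf_C\Lambda_\be^{1+\rho},
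\]
and so $|C|^\rho W_\be(C)\le(2n)^{M(d+\ell)}U_\be(C)^{1+\rho}$, where $|C|$ is the volume. Since $(\diam C)^\alpha=d^{\alpha/2}|C|^\rho$, this proves (\ref{eq:one}).

\underline{Cells that are not separated.} We claim that their diameters are within a factor $4$. Suppose $\diam C>\diam C'$, and let $P$ be the parent of $C'$, which violates (\ref{eq:cell}). If $\diam C\le\delta_0$, then $\diam P>\delta_0\ge\diam C$. Otherwise
\begin{align*}
8\kappa\diam P>\dist(P,\cV)&\ge\dist(C,\cV)-\dist(C,C')-\diam P\\
&\ge(8\kappa-2\kappa-1)\diam C\ge4\kappa\diam C .
\end{align*}
In both cases $\diam C'=\half\diam P\ge\frac14\diam C$, as claimed. It follows that
\[
\Delta(C,C')\le(2\kappa+2)\max\{\diam C,\diam C'\}\le16\kappa\min\{\diam C,\diam C'\},
\]
and this also holds when $C=C'$. By (\ref{eq:one}), both $\Delta^\alpha W_\be(C)$ and $\Delta^\alpha W_{\be'}(C')$ are at most $H\Psi$. So is their weighted geometric mean.
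\end{IEEEproof}

\section{Proof of Lemma \ref{lem:reduce}}
\begin{IEEEproof}
By Lemma \ref{lem:geom}(a), there are never more than $N=n^{O(1)}$ terms. Initially every term equals $1$, so $\Psi\le N^{1/\eta}$.

Consider a renewal of the cells. Each new cell lies in an old one, and $U$, $W$ and $\Delta$ can only decrease on passing to subsets. A new single term is therefore at most an old one. By Lemma \ref{lem:geom}(b), a new pair term is at most $2^d$ times the old potential. A renewal thus multiplies $\Psi$ by at most $2^dN^{1/\eta}$. There are $O(n^{1/3})$ renewals, so (\ref{eq:step}) gives
\[
\ln\Eb\Psi_{\rm final}\le O(n^{1/3}\eta^{-1}\ln n)+T\eta L^2=O(n^{2/3}\ln^2n).
\]

Let $\be\in\cE$ and $s=s(\be,\hat\be)$. Since $W_\be(C)\le W_{\hat\be}(\hat C)$ for every cell, Lemma \ref{lem:geom} gives
\[
\int\Lambda_\be^{1+\rho}\|x-\hat X\|^\alpha dx
\le\sum_C\Delta(C,\hat C)^\alpha W_\be(C)^sW_{\hat\be}(\hat C)^{1-s}
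\le n^{O(1)}H\Psi_{\rm final}.
\]
As $\ln H=O(n^{2/3}\ln n)$, (\ref{eq:risk}) yields (\ref{eq:attain}) on $\cE$.

Finally, the probability of each response under $\be$ is at most $1+1/n$ times its probability under $[\be]$. Hence $R_n(\be)\le e^MR_n([\be])$. Also $|E(\be)-E([\be])|=O(n^{-1/2})$, because $\epsilon\mapsto\epsilon^\lambda$ is H\"older continuous of order $\lambda\ge\half$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:bisect}}
\begin{IEEEproof}
We verify (\ref{eq:step}). Consider a question to player $m$. Write $e=E_0(\rho,\epsilon_m)$ and $e'=E_0(\rho,\epsilon'_m)$ for two candidates $\be,\be'$. For both choices of $\cE$, (\ref{eq:s}) implies
\begin{equation}\label{eq:bal}
se=(1-s)e' .
\end{equation}
The step multiplies each term by a factor $e^{\xi(Y)}$ with $|\xi|\le L$. We show that $\Eb\xi\le0$ for every term.

Let $a$ and $a'$ be the means of $\sigma(x)$ on $C$ under the weights $\Lambda_\be$ and $\Lambda_\be^{1+\rho}$. Then $U_\be(C)$ is multiplied by $1+w_maY$. The logarithm of this factor has mean $\half\ln(1-w_m^2a^2)\le0$, which settles the single terms.

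By (\ref{eq:tilt}), $\ln W_\be(C)$ changes by $e+\ln(1+v_ma'Y)$. This has mean at most $e$. If the hyperplane misses $C$, then $a'=\pm1$, and by Lemma \ref{lem:E0}(b) the mean is $e-D(\half\|\epsilon_m)\le-e$.

Now take a pair term. If the projections of its cells are disjoint, the hyperplane misses at least one cell. Then $\Eb\xi\le|se-(1-s)e'|=0$ by (\ref{eq:bal}). If the projections overlap, $\nu$ increases by one, and $\Eb\xi\le se+(1-s)e'-\ln2\le0$.

The threshold makes $\Psi_{\rm after}$ the same for both responses, so $\Psi_{\rm after}^\eta$ equals its own mean. For large $n$ we have $\eta L\le1$, and therefore $\exp(\eta\xi)\le1+\eta\xi+\eta^2L^2$. Thus
\[
\Psi_{\rm after}^\eta=\sum(\text{term})^\eta\,\Eb\exp(\eta\xi)\le(1+\eta^2L^2)\Psi_{\rm before}^\eta .
\]
This gives (\ref{eq:step}), and Lemma \ref{lem:reduce} completes the proof.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:joint}}
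\begin{IEEEproof}
We verify (\ref{eq:step}). It suffices to do so when the cells that are not heavy receive independent uniform patterns, since the policy's choice is at least as good.

Let term $j$ have weight $\pi_j$ and be multiplied in this cycle by $e^{\xi_j}$, where $|\xi_j|\le L$. Then
\[
\frac{\Psi_{\rm after}}{\Psi_{\rm before}}=\Big(\sum_j\pi_je^{\eta\xi_j}\Big)^{1/\eta}
\le\Big(1+\eta\sum_j\pi_j\xi_j+\eta^2L^2\Big)^{1/\eta}\le e^{\eta L^2}\Gamma ,
\]
where $\Gamma=\exp\sum_j\pi_j\xi_j$. We show that $\Gamma$ has mean at most $1$ over patterns and fair responses. Increments of $\nu$ only decrease $\Gamma$, so we ignore them.

Call each single term, and each of the two sides of a pair term, an \emph{item}. Item $i$ has a cell, a candidate $\be_i$, and a weight $\mu_i$ that it places on the cell. By (\ref{eq:s}), the two items of a pair term have the same value of $\mu_iE(\be_i)$.

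\underline{A cell that is not heavy.} Let its pattern be $(\sigma_m)$, and put $S_m=\sigma_mY_m$. By (\ref{eq:tilt}), its items contribute to $\Gamma$ the factor
\[
\prod_m\prod_i\big[e^{E_0(\rho,\epsilon_{i,m})}(1+v_{i,m}S_m)\big]^{\mu_i}.
\]
The $S_m$ are fair signs, independent across players and across cells. Suppose the cell has mass at most $\theta=1/(1+r)$. H\"older's inequality gives
\[
\EE\prod_i(1+v_{i,m}S_m)^{\mu_i}\le\prod_i\big(\EE(1+v_{i,m}S_m)^\theta\big)^{\mu_i/\theta}
=\exp\Big(-\sum_i\mu_iE_0(r,\epsilon_{i,m})\Big).
\]
The mean of the cell's factor is therefore at most
\begin{equation}\label{eq:light}
\exp\Big(\sum_i\mu_i\sum_m\big[E_0(\rho,\epsilon_{i,m})-E_0(r,\epsilon_{i,m})\big]\Big).
\end{equation}

\underline{No cell is heavy.} Take $r=\rho$ for every cell. Each bound (\ref{eq:light}) equals $1$, so $\Gamma$ has mean at most $1$.

\underline{One cell $C^*$ is heavy.} Every other cell has mass less than $1-\lambda=1/(1+1/\rho)$. Take $r=1/\rho$ for these cells. By Lemma \ref{lem:E0}(c), each item outside $C^*$ contributes at most $e^{-\mu_iE(\be_i)}$ to (\ref{eq:light}).

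On $C^*$ all $2^M$ patterns have equal shares. Whatever the responses, $U_\be(C^*)$ is unchanged and $W_\be(C^*)$ is multiplied by $e^{E(\be)}$. So a single term at $C^*$ contributes $1$, and a pair item at $C^*$ contributes $e^{\mu_iE(\be_i)}$. The other item of that pair lies outside $C^*$ and cancels this factor. Again $\Gamma$ has mean at most $1$.

Lemma \ref{lem:reduce} completes the proof.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:imp}}
\begin{IEEEproof}
In each case we choose three vectors. If no $\gamma>0$ worked for them, there would be policies, along a sequence $n\to\infty$, with
\begin{equation}\label{eq:contra}
R_n(\be)\le e^{-nE(\be)+o(n)}\quad\text{at all three vectors.}
\end{equation}
We derive a contradiction, passing to subsequences as needed. We may use vectors with some coordinates equal to $\half$. Replacing these by $\half-\delta$ changes all likelihoods by factors $e^{O(\delta n)}$ and changes $E$ by $O(\delta)$, so a gap survives for small $\delta$.

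We use the following change of measure. Say that $Q$ has \emph{cost at most $c$} relative to $P$ if $Q(dQ/dP>e^{n(c+\delta)})\to0$ for every $\delta>0$. Then any events whose $Q$-probabilities stay bounded away from zero have $P$-probability at least $e^{-nc-o(n)}$.

Let $A$ and $B$ be the parts of $[0,1]^d$ where $x_1\le\frac13$ and $x_1\ge\frac23$. Let $X_A$ and $X_B$ be independent and uniform on $A$ and $B$. For a fraction $\theta$ chosen below, \emph{phase 1} is the first $\lfloor\theta n\rfloor$ cycles and \emph{phase 2} is the rest. A player \emph{follows $X$ with error $p$} if the responses are the true answers at $X$ passed through a BSC with crossover $p$. Densities of responses are taken relative to fair signs. Any randomness of the controller is included in all measures.

\medskip\noindent
1) \underline{Case (ii).} The hypothesis says that $\lambda<\rho$. Fix $\theta$ with $\lambda<\theta<\min\{\rho,1\}$. By Lemma \ref{lem:E0}(d), we can choose $p<\half$ close to $\half$, and then $q<\half$ closer still, so that
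\begin{align}
(1-\theta)D(\half\|p)+I(q)&<E_0(\rho,p),\label{eq:cA}\\
\theta E_0(1/\rho,q)&<E_0(\rho,q).\label{eq:cB}
\end{align}
Indeed, $1-\theta<\rho/(1+\rho)$ gives (\ref{eq:cA}), and $\theta<\rho$ gives (\ref{eq:cB}). Let $p_0$ be the number whose $\rho$-tilt is $p$, and let $\tilde q$ be the $(1/\rho)$-tilt of $q$. The three vectors are
\[
(p_0,\half,\half,\dots),\qquad(p,\half,\half,\dots),\qquad(\half,q,\half,\dots).
\]

Run the policy under two artificial laws $Q$ and $Q'$, in which players $3,\dots,M$ give fair responses.
\begin{itemize}
\item In phase 1 of both laws, player 1 follows $X_A$ with error $p$, and player 2 follows $X_B$ with error $\tilde q$.
\item In phase 2 of $Q$, player 1 is fair, and player 2 follows $X_B$ with error $q$.
\item In phase 2 of $Q'$, player 1 follows $X_A$ with error $p$, and player 2 is fair.
\end{itemize}
Let $K_A$ be the average over $x\in A$ of the product of $1+(1-2p)\sigma(x)Y$ over player 1's questions in phase 1. Define $K_B$ in the same way from $B$, $\tilde q$ and player 2. The responses of phase 1 have density $K_AK_B$, so $\Eb[K_AK_B]=1$. Put $J=\theta I(\tilde q)/\rho$.

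\emph{Claim: for every $\delta>0$, $Q(K_A>e^{n(J+\delta)})\to0$.}

The variable $K_A$ has the same law under $Q$ and $Q'$, so we work under $Q'$. Let $G$ be the product of $1+(1-2p)\sigma(X_A)Y$ over all $n$ questions to player 1. Then $n^{-1}\ln G\to I(p)$ in probability, and the pair formed by $X_A$ and the responses has density $GK_B$. Let $\mathcal B$ be the ball about $\hat X$ of volume $u=e^{-n(I(p)-J-\delta/2)}$. Then
\[
\EE_{Q'}\big[(K_A/G)\,1\{X_A\in\mathcal B\}\big]\le3u\,\Eb[K_AK_B]=3u .
\]
By Markov's inequality,
\[
Q'\big(X_A\in\mathcal B,\ K_A>e^{n(J+\delta)},\ G\le e^{n(I(p)+\delta/4)}\big)\le3e^{-n\delta/4}.
\]
If the claim fails, then $Q'(X_A\notin\mathcal B)$ stays bounded away from zero along a subsequence. On that event $\|X_A-\hat X\|^\alpha\ge(u/V_d)^\rho$.

Compare $Q'$ with the true law under $(p_0,\half,\dots)$ given $X^*\in A$, where $X^*=X_A$ and $X_B$ plays no role. By the law of large numbers the cost is $D(p\|p_0)+\theta I(\tilde q)$. The risk at this vector is therefore at least $e^{-nc-o(n)}$, where by Lemma \ref{lem:E0}(a)
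\[
c=D(p\|p_0)+\theta I(\tilde q)+\rho\big(I(p)-J-\delta/2\big)=E_0(\rho,p_0)-\rho\delta/2 .
\]
This contradicts (\ref{eq:contra}) and proves the claim.

Under $Q$, one of the events $\{\hat X_1\ge\half\}$ and $\{\hat X_1<\half\}$ has probability at least $\half$ along a subsequence.

On the first event, $\|X_A-\hat X\|\ge\frac16$. Relative to the true law under $(p,\half,\dots)$ given $X^*\in A$, the cost of $Q$ is
\[
(1-\theta)D(\half\|p)+\theta I(\tilde q)+(1-\theta)I(q).
\]
Since $I(\tilde q)\le I(q)$, this is less than $E_0(\rho,p)$ by (\ref{eq:cA}), which contradicts (\ref{eq:contra}).

On the second event, $\|X_B-\hat X\|\ge\frac16$. Integrate out $X_A$, and compare the law of $X_B$ and the responses under $Q$ with the true law under $(\half,q,\half,\dots)$ given $X^*\in B$. The density ratio is
\[
K_A\prod\frac{1+(1-2\tilde q)\sigma(X_B)Y}{1+(1-2q)\sigma(X_B)Y},
\]
with the product over player 2's questions in phase 1. By the claim and Lemma \ref{lem:E0}(a), the cost is at most
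\[
J+\theta D(\tilde q\|q)=\theta E_0(1/\rho,q).
\]
By (\ref{eq:cB}) this also contradicts (\ref{eq:contra}).

\medskip\noindent
2) \underline{Case (i).} Players with equal error probabilities act as one player who is asked $nM$ questions. So we may assume $M=1$. Take $\theta=\half$, which is less than $\rho/(1+\rho)$. By Lemma \ref{lem:E0}(d), choose $p<\half$ close to $\half$, and $q<\half$ closer still, so that
\begin{align}
\half\max\{D(q\|p),D(q\|1-p)\}&<E_0(\rho,p),\label{eq:dA}\\
\half D(\half\|q)&<E_0(\rho,q).\label{eq:dB}
\end{align}
The three values are $p_0$, $p$ and $q$, with $p_0$ as before.

Under $Q$, the player follows $X_A$ with error $p$ in phase 1, and follows $X_B$ with error $q$ in phase 2. Under $Q'$, the player follows $X_A$ with error $p$ throughout. The proof of the claim applies with $K_B=1$ and $\tilde q=\half$, so it holds with $J=0$. We again consider the two events.

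Relative to the true law under $p$ given $X^*\in A$, only phase 2 contributes to the log density ratio of $Q$. Its increments are bounded. Their conditional mean is $D(q\|p)$ or $D(q\|1-p)$, according to whether the true answers at $X_A$ and $X_B$ agree. By the martingale law of large numbers, the cost is at most the left side of (\ref{eq:dA}). This rules out the first event.

Relative to the true law under $q$ given $X^*\in B$, the density ratio for $X_B$ and the responses is $K_A/G'$. Here $G'$ is the product of $1+(1-2q)\sigma(X_B)Y$ over phase 1. Fix $\delta>0$. Under fair responses, Hoeffding's inequality shows that the event
\[
F=\big\{\ln G'<-n\big(\half D(\half\|q)+\delta\big)\big\}
\]
has probability at most $e^{-c_2n}$ for some $c_2>0$. Under $Q$, the responses of phase 1 have density $K_A$ and are independent of $X_B$. Hence
\[
Q(F)\le Q(K_A>e^{c_2n/2})+e^{-c_2n/2}\to0 .
\]
Together with the claim, this shows that the cost is at most $\half D(\half\|q)$. By (\ref{eq:dB}), this rules out the second event.
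\end{IEEEproof}

\section{Proof of Corollary \ref{cor:all}}
\begin{IEEEproof}
Given $k$, the errors occur at uniformly random positions, so the conditional law of the game does not depend on $\be$. Put $\tau_m=k_m/n$. The method of types \cite{CK} gives, for every $\be$,
\[
(n+1)^{-M}e^{-n\sum_mD(\tau_m\|\epsilon_m)}\le\PP_\be(k)\le e^{-n\sum_mD(\tau_m\|\epsilon_m)}.
\]
Choose $\be$ so that $\tau_m$ is the $\rho$-tilt of $\epsilon_m$. Then $E(\be)=\sum_m[D(\tau_m\|\epsilon_m)+\rho I(\tau_m)]$. Dividing (\ref{eq:attain}) by $\PP_\be(k)$ proves the conditional bound for $\beta=\alpha$. Jensen's inequality gives it for $\beta<\alpha$.

Now average over the $(n+1)^M$ values of $k$ under an arbitrary $\be$, and apply Lemma \ref{lem:E0}(a) with $r=\beta/d$. This gives (\ref{eq:attain}) for the moment $\beta$.

For $\beta>\alpha$, use $\|X^*-\hat X\|^\beta\le d^{(\beta-\alpha)/2}\|X^*-\hat X\|^\alpha$. By concavity, $E_0(\alpha/d,\epsilon)\ge(\alpha/\beta)E_0(\beta/d,\epsilon)$.
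\end{IEEEproof}

\end{document}
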